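\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\N}{\mathbb N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\bff}{\mathbf f}
\newcommand{\bfg}{\mathbf g}

\begin{document}

\title{Type and Zippin's embedding theorem.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a separable Banach space of type $2$ which does not embed into any space of nontrivial type with a Schauder basis, or even with the bounded approximation property (Theorem \ref{main}). We also show that, for some constant $C$, no separable space of nontrivial type contains all separable spaces whose type $2$ constant is at most $C$ (Theorem \ref{univ}). In the positive direction, a space of type $p$ with separable dual embeds, for every $1<r<p$, into a space of type $r$ with a shrinking basis (Theorem \ref{pos}).
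\end{abstract}

\section{Introduction.}

We study two embedding problems for Banach spaces of nontrivial type, i.e., of type $p$ for some $p>1$. They are (i) whether every separable space of nontrivial type embeds into a space of nontrivial type with a basis, and (ii) whether all separable spaces with a given bound on their type constant embed into one separable space of nontrivial type. Both have a negative answer, already for type $2$.

Recall that a space has trivial type if and only if it contains the spaces $\ell_1^n$ uniformly. Our main result is the following.

\begin{theorem}\label{main}
There exists a separable Banach space $X$ of type $2$ such that every Banach space with the bounded approximation property which contains an isomorphic copy of $X$ has trivial type. In particular, $X$ does not embed into any space of nontrivial type with a Schauder basis.
\end{theorem}

This should be compared with the following theorem of M. Zippin (see \cite{Z}).

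\begin{theorem}\label{zippin}\textbf{(Zippin, 1988)}
A Banach space with separable dual embeds into a space with a shrinking basis, and a separable reflexive space embeds into a reflexive space with a basis.
\end{theorem}

Later work shows that the embedding can preserve the Szlenk index \cite{Sc}, can be isometric \cite{Ku}, and can be chosen in a Borel way \cite{B}. The closest negative result known to us concerns cotype. By G. Pisier's factorization theorem, his separable non-Hilbertian space $P$, with $P$ and $P^*$ of cotype $2$, does not embed into a space of cotype $2$ with the bounded approximation property (see \cite{Pi}, chapters $4$ and $10$). That space has trivial type, so it says nothing about problem (i).

Under Zippin's hypothesis, problem (i) has a positive answer. Hence the space in Theorem \ref{main} must have nonseparable dual.

\begin{theorem}\label{pos}
Let $1<r<p\leqslant 2$. Every Banach space of type $p$ with separable dual embeds into a Banach space of type $r$ with a shrinking basis.
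\end{theorem}

\begin{problem}
Can we take $r=p$ in Theorem \ref{pos}? Can the space in Theorem \ref{main} have cotype $q$ for all $q>2$?
\end{problem}

We now turn to problem (ii). Let $T_2(X)$ be the type $2$ constant of $X$.

\begin{theorem}\label{univ}
There exist a constant $C$ and separable Banach spaces $X_\tau$, $\tau\in 2^\N$, with $T_2(X_\tau)\leqslant C$, such that every separable Banach space which contains an isomorphic copy of $X_\tau$ for uncountably many $\tau$ has trivial type.
\end{theorem}

So the Borel class of separable spaces with $T_2(X)\leqslant C$ has no separable universal space of nontrivial type. For the classes in Zippin's theorem, P. Dodos and V. Ferenczi proved the opposite (see \cite{DF}, and \cite{OS} for uniformly convex spaces).

\begin{theorem}\textbf{(Dodos and Ferenczi, 2007)}
All members of an analytic class of spaces with separable dual embed into one space with separable dual. The same holds for separable reflexive spaces.
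\end{theorem}

Problems (i) and (ii) are local versions of Problems $1$ and $3$ of \cite{D}, with the spaces $\ell_1^n$ in place of $\ell_1$.

The proof of Theorem \ref{main} goes as follows. Our space consists of functions on a forest, and contains the indicator $Q_s$ of the cone above each node $s$. It also contains functions which run along many branches at once, with prescribed signs. Any four of these branches determine the function, but a single branch carries no information about one of its parameters, a slope. The first property lets us prove type $2$ (Theorem \ref{type}). The second implies that the average of the functions running along a given branch is close to $\pm(Q_s-Q_t)$, where $s$ and $t$ are nodes of that branch (Lemma \ref{bary}). A finite rank approximation of the identity keeps $Q_s$ and, if $t$ is far enough, kills $Q_t$. The prescribed signs then produce copies of $\ell_1^n$.

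Several ideas come from earlier work. Nonreflexive spaces of type $2$ are due to R. C. James \cite{Ja}, and our type estimate extends the method of Pisier and Q. Xu \cite{PX}, who approximate random sums by step functions. We pass from a quasi-norm to a norm as N. Kalton does in \cite{Ka}. The slope is hidden by means of polynomials, as in A. Shamir's secret sharing scheme \cite{Sh}. The separability argument for Theorem \ref{univ} follows W. B. Johnson and A. Szankowski \cite{JS}. Theorem \ref{pos} uses interpolation in the spirit of \cite{DFJP}, Johnson's dilation of commuting approximations to projections (see \cite{C}), and A. Pe\l czy\'nski's splitting of the identity into rank one operators \cite{Pe}.

\section{Notation.}

All spaces are real, and $(\eps_i)$ denotes independent uniform random signs. A space $Y$ has the \emph{bounded approximation property} if there is $\Lambda$ such that the identity of $Y$ is a pointwise limit of a net of finite rank operators of norm at most $\Lambda$. In Sections \ref{spaces} and \ref{emb}, $C$ is an absolute constant which may change from line to line. If $\bff$ takes values in a Euclidean space, then $\|\bff\|_\infty=\sup_a|\bff(a)|$.

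A \emph{forest} is a set in which each element has at most one parent and finitely many ancestors. We write $\xi\preceq\eta$ if $\xi$ is $\eta$ or an ancestor of $\eta$. The \emph{meet} of two elements is the largest element below both, if there is one. The closure under meets of a set of $N$ elements has at most $2N$ elements. A \emph{segment} is a nonempty finite chain in which each element but the first is a child of the preceding one.

\begin{lemma}\label{forest}
Let $\cT$ be a forest.
\begin{enumerate}[(i)]
\item Given $N$ segments, there is a family of at most $3N$ pairwise disjoint segments such that each given segment is a union of members of the family.
\item Let $\mu$ be a finitely supported measure on $\cT$ of mass at most $N$, and let $L\geqslant 1$. There is $\cM\subset\cT$, closed under meets, with $|\cM|\leqslant 2NL$, such that for all $\xi\notin\cM$ the set
$$D(\xi)=\{\eta\succeq\xi\mid \text{no }\zeta\in\cM\text{ satisfies }\xi\preceq\zeta\preceq\eta\}$$
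has measure at most $1/L$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) In the union of the segments, join a parent to a child if they belong to exactly the same given segments. The resulting classes are segments. The last element of a class is the last element of a given segment, the parent of the first element of one, or the meet of two last elements. So there are at most $3N$ classes.

(ii) Go through the finitely many elements lying below the support of $\mu$, children before parents. Mark $\xi$ if the set $D(\xi)$, computed with the marks made so far, has measure greater than $1/L$. The sets causing the marks are disjoint, so there are at most $NL$ marks. Closing under meets only shrinks the sets $D(\xi)$.
\end{proof}

\section{The spaces $X_\tau$.}\label{spaces}

Throughout this section $\tau=(\tau(i))_{i\geqslant1}\in2^\N$ is fixed. No constant depends on it.

\subsection{The generators.}

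Let $\F$ be the algebraic closure of the field $\{0,1\}$, and fix a nontrivial homomorphism $\chi:(\F,+)\to\{-1,1\}$. Let $K$ be the forest of all nonempty finite sequences $s=(p_0,\dots,p_m)$ of points of $\F^2$. We call $s$ a \emph{node} of \emph{level} $m$, and write $s|k=(p_0,\dots,p_k)$. For $e\in\F$, the \emph{component} $e$ consists of the nodes for which $p_0$ has first coordinate $e$. We define three families of functions on $K$, which we call \emph{generators}. Infinite sums are taken pointwise.

\medskip
\textbf{Rank 3.} These are the \emph{cones} $Q_s$, where $Q_s$ is the indicator function of $\{a\in K\mid s\preceq a\}$.

\medskip
\textbf{Rank 2.} A \emph{line} of slope $\alpha$ is a set $\ell=\{(u,\alpha u+\beta)\mid u\in\F\}$. Let $\cT_2$ be the set of pairs $(s,\ell)$, where $s\in K$ and $\ell$ is a line. We declare $(s^\frown p,\ell')$ to be a child of $(s,\ell)$ if $p\in\ell$ and $\ell'$ has the same slope as $\ell$. This makes $\cT_2$ a forest. Put
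$$v_{(s,\ell)}=Q_s-\sum_{p\in\ell}Q_{s^\frown p}.$$
The generators of rank $2$ are the functions $v_I=\sum_{\xi\in I}v_\xi$, where $I$ is a segment of $\cT_2$.

\medskip
\textbf{Rank 1.} A \emph{state} of level $m\geqslant1$ is a sequence $c=(P_0,\dots,P_m)$ of polynomials over $\F$,
$$P_i(e)=r_i+\beta_ie+\gamma_ie^2+\rho_ie^3,$$
with $\rho_i=\tau(i)$ for $1\leqslant i<m$. It is \emph{terminal} if $\rho_m\neq\tau(m)$. So no other state extends a terminal one. Put $\alpha=\rho_0$ and $\ell_i=\{(u,\alpha u+\beta_i)\mid u\in\F\}$. For $e\in\F$, let
$$p_0(e)=(e,P_0(e)),\qquad p_i(e)=(P_i(e),\alpha P_i(e)+\beta_{i-1})\in\ell_{i-1}\quad(i\geqslant 1),$$
and $s_i(e)=(p_0(e),\dots,p_i(e))$. Define
$$v_c=\sum_{e\in\F}\chi(\gamma_me)\,v_{(s_m(e),\ell_m)}\qquad\text{or}\qquad v_c=\sum_{e\in\F}\chi(\gamma_me)\,Q_{s_m(e)},$$
using the second formula if $c$ is terminal and the first otherwise. Let $\cT_1$ be the forest of states, in which $(P_0,\dots,P_{m+1})$ is a child of $(P_0,\dots,P_m)$ if $\gamma_{m+1}=\gamma_m$. The generators of rank $1$ are the functions $v_I=\sum_{c\in I}v_c$, where $I$ is a segment of $\cT_1$.

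\medskip
Let $V_\nu$ be the linear span of the generators of rank at least $\nu$. Each generator of rank $2$ or $3$ is supported in one component. Those of rank $1$ overlap very little.

\begin{lemma}\label{overlap}
Let $c\neq c'$ be states, and suppose that the supports of $v_c$ and $v_{c'}$ meet in the component $e$. Then neither state extends the other, and $P_i(e)=P'_i(e)$ for the first $i$ with $P_i\neq P_i'$. In particular, there are at most three such $e$.
\end{lemma}

\begin{proof}
If $c'$ extends $c$, and $c$ has level $m$, then $c$ is not terminal. In the component $e$, the function $v_{c'}$ is supported above $s_m(e)^\frown p$ for some $p\in\ell_m$, and there $v_c$ vanishes. If neither state extends the other, a common point of the supports lies above both $s_i(e)$ and $s_i'(e)$. These nodes then coincide, so $P_i(e)=P_i'(e)$.
\end{proof}

It follows that all generators take values in $\{-1,0,1\}$. For $\nu\in\{1,2\}$, every $f\in V_\nu$ is a finite sum $\sum_{\xi\in\cT_\nu}\hat f(\xi)v_\xi$ plus an element of $V_{\nu+1}$.

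\begin{lemma}\label{coef}
The coefficients $\hat f(\xi)$ are unique, and $|\hat f(\xi)|\leqslant2\|f\|_\infty$. The same holds if the coefficients lie in a Euclidean space.
\end{lemma}

\begin{proof}
Fix a representation of $f$. Let $\nu=1$ and let $c$ be a state of level $m$. By Lemma \ref{overlap}, we have $f(s_m(e))=\chi(\gamma_me)\hat f(c)$ for all but finitely many $e$.

Let $\nu=2$ and $\xi=(s,\ell)$. For all but finitely many $p\in\ell$, the point $p$ lies on no other line of the representation, and $s^\frown p$ is not one of its nodes. For such $p$, we have $f(s)-f(s^\frown p)=\hat f(\xi)$.
\end{proof}

The next lemma lets us treat ranks $1$ and $2$ together.

\begin{lemma}\label{teeth}
Let $\nu\in\{1,2\}$. To each segment $I$ of $\cT_\nu$ we can assign a family $\cA_I$ of disjointly supported $\{-1,0,1\}$-valued functions, called the \emph{teeth} of $I$, and an element $\xi_I(a)\in I$ for each $a$ in the support of a tooth, so that the following hold.
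\begin{enumerate}[(i)]
\item Each tooth is a combination of at most two generators of rank greater than $\nu$. If $w_I$ is the sum of all teeth of $I$, then $v_I-w_I$ is zero or a cone.
\item For all segments $I,J$ there is a set $\cA_{I,J}\subset\cA_I$ of at most three teeth, with this property: if $A\in\cA_I$, $B\in\cA_J$, $A(a)B(a)\neq0$ and $\xi_I(a)\neq\xi_J(a)$, then $A\in\cA_{I,J}$ or $B\in\cA_{J,I}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\nu=1$. The teeth are the restrictions of $v_I$ to the components, and $\xi_I(a)$ is the unique $c\in I$ with $v_c(a)\neq0$. As $\gamma_i$ is constant along $I$, a tooth is, up to sign, a generator of rank $2$, a cone, or a sum of one of each. If one of the last states of $I$ and $J$ extends the other, let $\cA_{I,J}$ be empty. Otherwise, let it consist of the teeth in those components $e$ at which the first differing polynomials of these two states agree. Lemma \ref{overlap} gives (ii).

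Let $\nu=2$ and $I=((s_k,\ell_k),\dots,(s_m,\ell_m))$. The teeth are the functions $-Q_t$, where $t=s_i{}^\frown p$, $p\in\ell_i$, and $t\notin\{s_{k+1},\dots,s_m\}$. On the support of such a tooth we put $\xi_I=(s_i,\ell_i)$. The nodes $t$ are pairwise incomparable, and $w_I=v_I-Q_{s_k}$.

We put in $\cA_{I,J}$ two kinds of teeth $-Q_t$. First, those for which $t\preceq$ the last node of $J$; there is at most one. Second, those which are also teeth of $J$, but arise there from a different line. There is at most one of these as well. Indeed, if $t=s^\frown p$, then $p$ is the only common point of the two lines at $s$. The segments cannot continue through a common child of $s$, since that child would be $t$. So $s$ is their last common node, which determines $t$.

Finally, if two cones have intersecting supports, then their nodes are equal or one strictly precedes the other. This gives (ii).
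\end{proof}

Given a family of $N$ pairwise disjoint segments of $\cT_\nu$, let $b_I$ be obtained from $w_I$ by deleting the teeth in $\cA_{I,J}$, for all other members $J$ of the family. We call $(b_I)$ the \emph{separated} family. These functions are disjointly supported and bounded by $1$, and $b_I-v_I$ is a combination of at most $6N$ generators of rank greater than $\nu$.

\subsection{Random sums.}

For $t>0$, let $\Sigma(t)$ be the set of linear combinations of fewer than $t$ generators of rank $1$, fewer than $t^2$ of rank $2$, and fewer than $t^4$ of rank $3$. Then $\Sigma(t)=\{0\}$ for $t\leqslant1$, and $\Sigma(s)+\Sigma(t)\subset\Sigma(s+t)$. Put
$$d_t(f)=\inf\{\|f-g\|_\infty\mid g\in\Sigma(t)\},$$
so that $d_{s+t}(f+g)\leqslant d_s(f)+d_t(g)$. We define $\Sigma_n(t)$ in the same way, with coefficients in $\ell_2^n$. Thus $\bff=(f_1,\dots,f_n)\in\Sigma_n(t)$ means that the $f_i$ lie in $\Sigma(t)$ \emph{and use the same generators}.

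\begin{lemma}\label{coarse}
Let $t\geqslant 1$, $\bff\in\Sigma_n(t)$, $G=\sum_i\eps_if_i$ and $0<u\leqslant t$. Then
$$\|d_u(G)\|_{L_2}\leqslant C\|\bff\|_\infty\big(1+\log(t/u)\big)^{1/2}.$$
\end{lemma}

\begin{proof}
Assume $\|\bff\|_\infty=1$.

\medskip
\textbf{Claim:} We can write $\bff=\sum_\lambda h_\lambda b_\lambda$, a finite sum with $h_\lambda\in\ell_2^n$, $|h_\lambda|\leqslant C$ and $\sum_\lambda|b_\lambda|\leqslant3$. Moreover, counted with multiplicity, the $b_\lambda$ use altogether at most $Ct$, $Ct^2$ and $Ct^4$ generators of ranks $1$, $2$ and $3$, respectively.

\medskip
By Lemmas \ref{forest}(i) and \ref{coef}, the rank $1$ part of $\bff$ is $\sum_Ih_Iv_I$, with at most $3t$ disjoint segments and $|h_I|\leqslant2$. Let $(b_I)$ be the separated family. Then $\bff'=\bff-\sum_I h_Ib_I$ is bounded by $3$, and it uses at most $Ct^2$ generators of rank $2$ and $Ct^4$ cones. Repeating this in $\cT_2$ leaves a function $\bff''$ bounded by $9$, which is a combination of cones $Q_s$, $s\in S$, with $|S|\leqslant Ct^4$. For $s\in S$, let $b_s$ be $Q_s$ minus the cones of the immediate successors of $s$ in $S$. The $b_s$ are disjoint indicator functions, they use at most $2|S|$ cones in total, and $\bff''=\sum_s\bff''(s)b_s$. This proves the claim.

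We have $G=\sum_\lambda\langle\eps,h_\lambda\rangle b_\lambda$. For $z>0$, let $G_z$ be the part of this sum where $|\langle\eps,h_\lambda\rangle|>z$. Then $\|G-G_z\|_\infty\leqslant3z$, and each $\lambda$ occurs in $G_z$ with probability at most $2e^{-z^2/C}$. Markov's inequality, applied to the number of generators of each rank in $G_z$, gives
$$\mathbb P(d_u(G)>3z)\leqslant\mathbb P(G_z\notin\Sigma(u))\leqslant C(t/u)^4e^{-z^2/C}.$$
Integrating in $z$ finishes the proof.
\end{proof}

We now show that arbitrarily many elements of $\Sigma(t)$ can be approximated using a common set of generators, whose size does not depend on their number.

\begin{lemma}\label{approx}
Let $t,L\geqslant1$, and let $f_1,\dots,f_n\in\Sigma(t)$ satisfy $\sum_i\|f_i\|_\infty^2\leqslant1$. There is $\bfg\in\Sigma_n(CtL^3)$ such that $\|\bff-\bfg\|_\infty\leqslant CL^{-1/2}$.
\end{lemma}

\begin{proof}
Put $\mu_i=\|f_i\|_\infty^2$. We remove one rank at a time.

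\medskip
\textbf{Claim:} Let $\nu\in\{1,2\}$ and $N\geqslant1$. Suppose that $f_i\in V_\nu$ uses at most $N$ generators of rank $\nu$, and that $\|f_i\|^2_\infty\leqslant C\mu_i$, for each $i$. Then $f_i=g_i+r_i+f_i'$, where
\begin{enumerate}[(a)]
\item the $g_i$ use a common set of $CNL$ generators of rank $\nu$ and $C(NL)^2$ generators of greater rank,
\item $\|(r_i)_i\|_\infty\leqslant CL^{-1/2}$, and
\item $\|f_i'\|_\infty\leqslant7\|f_i\|_\infty$, and $f_i'$ uses only the generators of $f_i$ of rank greater than $\nu$ and at most $CN^2L^3$ further generators of rank greater than $\nu$.
\end{enumerate}

\medskip
For each segment of $\cT_\nu$ used by $f_i$, put mass $\mu_i$ on its last element, and on the parent of its first element if there is one. The total mass is at most $2N$. If $\eta$ receives no mass from $i$, then $\hat f_i(\eta)$ is the sum of the values of $\hat f_i$ at the children of $\eta$.

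Take $\cM$ from Lemma \ref{forest}(ii). If some element of $\cM$ lies above or equals $\xi$, there is a least one, $\xi^*$, and we put $\psi_i(\xi)=\hat f_i(\xi^*)$. Otherwise we put $\psi_i(\xi)=0$. Then $\psi_i(\xi)=\hat f_i(\xi)$ if $\xi\in\cM$, and also if $D(\xi)$ receives no mass from $i$. Hence
\begin{equation}\label{light}
\sum\{\mu_i\mid\hat f_i(\xi)\neq\psi_i(\xi)\}\leqslant1/L\qquad\text{for all }\xi\in\cT_\nu.
\end{equation}
The sets $I_\eta=\{\xi\mid\xi^*=\eta\}$, $\eta\in\cM$, are disjoint segments. Let $(b_{I_\eta})$ be the separated family, and $g_i=\sum_{\eta}\hat f_i(\eta)b_{I_\eta}$. Then (a) holds, $\hat g_i=\psi_i$, and $\|g_i\|_\infty\leqslant2\|f_i\|_\infty$.

By Lemma \ref{forest}(i), we can write $\hat f_i-\psi_i=\sum_{I\in\cI_i}c_{i,I}1_I$, where $\cI_i$ consists of at most $CNL$ disjoint segments and $0<|c_{i,I}|\leqslant4\|f_i\|_\infty$. Call a tooth $A$ of a segment $I$ \emph{heavy} if
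$$\sum\{\mu_j\mid A\in\cA_{I,J}\text{ for some }J\in\cI_j\}>1/L.$$
Summed over all teeth of $I$, the left side is at most $3\sum_j\mu_j|\cI_j|\leqslant CNL$. So $I$ has at most $CNL^2$ heavy teeth. Take the separated family of $\cI_i$, delete also all heavy teeth, and call the resulting functions $b_{i,I}$. Put $r_i=\sum_{I\in\cI_i}c_{i,I}b_{i,I}$ and $f_i'=f_i-g_i-r_i$. Then $\|r_i\|_\infty\leqslant4\|f_i\|_\infty$, and (c) holds.

To prove (b), fix $a\in K$, and let $W=\sum\{\mu_i\mid r_i(a)\neq0\}$. If $r_i(a)\neq0$, then $a$ lies in the support of a tooth $A(i)$ of a segment $I(i)\in\cI_i$, and this tooth is not heavy. Let $\xi(i)=\xi_{I(i)}(a)$. By Lemma \ref{teeth}(ii), any two such indices $i,j$ satisfy
$$\xi(i)=\xi(j),\qquad A(i)\in\cA_{I(i),I(j)},\qquad\text{or}\qquad A(j)\in\cA_{I(j),I(i)}.$$
Give the pair $(i,j)$ the weight $\mu_i\mu_j$. The pairs of the first kind have total weight at most $W/L$, by \eqref{light}. So do the pairs of each of the other two kinds, as the teeth are not heavy. Thus $W^2\leqslant3W/L$, and $\sum_i|r_i(a)|^2\leqslant CW\leqslant C/L$. The claim is proved.

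Apply the claim with $\nu=1$ and $N=t$, and then to the $f_i'$ with $\nu=2$ and $N=Ct^2L^3$. We are left with functions $f_i''$, each a combination of at most $Ct^4L^9$ cones, with $\|f_i''\|_\infty^2\leqslant C\mu_i$. Put mass $\mu_i$ on the nodes of the cones of $f_i''$, and apply Lemma \ref{forest}(ii) in $K$. Let $g_i''(s)=f_i''(s_*)$, where $s_*$ is the last element of $\cM$ with $s_*\preceq s$, and let $g_i''(s)=0$ if there is none.

The $g''_i$ are combinations of the cones $Q_\eta$, $\eta\in\cM$, and $|\cM|\leqslant Ct^4L^{10}$. If $s\notin\cM$, the part of the path to $s$ which comes after $s_*$ (the whole path, if $s_*$ does not exist) lies in one set $D(\xi)$. So the indices $i$ with $g_i''(s)\neq f_i''(s)$ have total weight at most $1/L$, and $\|(f_i''-g_i'')_i\|_\infty\leqslant CL^{-1/2}$.

The three approximants together use at most $CtL$, $Ct^2L^4$ and $Ct^4L^{10}$ generators of ranks $1$, $2$ and $3$. Their sum is the required $\bfg$.
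\end{proof}

Let $\varphi(u)=\min\{u^{-1/6},u^{-1/20}\}$ for $u>0$.

\begin{lemma}\label{random}
Let $t\geqslant1$, $f_1,\dots,f_n\in\Sigma(t)$ and $G=\sum_i\eps_if_i$. For all $u>0$,
$$\|d_{ut}(G)\|_{L_2}\leqslant C\varphi(u)\Big(\sum_i\|f_i\|_\infty^2\Big)^{1/2}.$$
\end{lemma}

\begin{proof}
Assume $\sum_i\|f_i\|_\infty^2=1$. Apply Lemma \ref{approx} with $L=2^l$, $l\geqslant0$, and take differences. We get a uniformly convergent series $\bff=\sum_l\mathbf h_l$, with $\mathbf h_l\in\Sigma_n(C_08^lt)$ and $\|\mathbf h_l\|_\infty\leqslant C2^{-l/2}$, where $C_0\geqslant 1$ is absolute. Let $G_l=\langle\eps,\mathbf h_l\rangle$, and let $l_0\geqslant0$ be least with $C_08^{l_0}>u/4$.

Then $\sum_{l<l_0}G_l\in\Sigma(ut/2)$. For $l\geqslant l_0$, put $u_l=2^{l_0-l-2}u$, so that $\sum_{l\geqslant l_0}u_l=u/2$. By Lemma \ref{coarse},
\begin{align*}
\|d_{ut}(G)\|_{L_2}\leqslant\sum_{l\geqslant l_0}\|d_{u_lt}(G_l)\|_{L_2}&\leqslant C\sum_{l\geqslant l_0}2^{-l/2}\big(1+l-l_0+\log^+(C_0/u)\big)^{1/2}\\
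&\leqslant C2^{-l_0/2}\big(1+\log^+(C_0/u)\big)^{1/2}.
\end{align*}
As $2^{-l_0/2}\leqslant C\min\{1,u^{-1/6}\}$, this is at most $C\varphi(u)$.
\end{proof}

\subsection{The norm.}

Put $\theta=1/10$.

\begin{theorem}\label{type}
There is a norm on $V_1$, with type $2$ constant at most $C$, such that $\|f\|_\infty\leqslant\|f\|$ for all $f\in V_1$, and
\begin{equation}\label{upper}
\|f\|\leqslant Ct^\theta\|f\|_\infty\qquad\text{for all }t\geqslant1\text{ and }f\in\Sigma(t).
\end{equation}
\end{theorem}

\begin{proof}
Consider the quasi-norm $[f]=\big(\sum_{k\geqslant0}4^{\theta k}d_{2^k}(f)^2\big)^{1/2}$ on $V_1$. It dominates $d_1(f)=\|f\|_\infty$ and satisfies \eqref{upper}.

Let $f_1,\dots,f_n\in V_1$. Choose $g_{i,j}\in\Sigma(2^j)$, $j\geqslant0$, with $g_{i,j}=f_i$ for large $j$ and $\sum_j4^{\theta j}\|f_i-g_{i,j}\|_\infty^2\leqslant2[f_i]^2$. For $j\geqslant 1$, put
$$f_{i,j}=g_{i,j}-g_{i,j-1}\in\Sigma(2^{j+1}),\qquad\sigma_j^2=\sum_i\|f_{i,j}\|_\infty^2.$$
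Then $f_i=\sum_jf_{i,j}$ and $\sum_j4^{\theta j}\sigma_j^2\leqslant C\sum_i[f_i]^2$. Let $G=\sum_i\eps_if_i$, and $u_m=1/(5(1+m^2))$ for $m\in\mathbb Z$, so that $\sum_mu_m\leqslant1$. Approximating $\sum_i\eps_if_{i,j}$ from $\Sigma(2^ku_{k-j})$ by Lemma \ref{random}, we get
$$2^{\theta k}\|d_{2^k}(G)\|_{L_2}\leqslant C\sum_j\kappa(k-j)\,2^{\theta j}\sigma_j,\qquad\kappa(m)=2^{\theta m}\varphi(2^{m-1}u_m).$$
As $1/20<\theta<1/6$, the sequence $\kappa$ is summable on $\mathbb Z$. Young's inequality gives
\begin{equation}\label{qtype}
\E\Big[\sum_i\eps_if_i\Big]^2\leqslant C\sum_i[f_i]^2.
\end{equation}

It remains to see that $[\cdot]$ is equivalent to a norm. By the Aoki--Rolewicz theorem, it is equivalent to a quasi-norm $|\cdot|$ for which $|\cdot|^\rho$ is subadditive, with absolute constants and an absolute $\rho>0$. Let $a_m$ be the supremum of $2^{-m}|f_1+\dots+f_{2^m}|$ over all $f_i$ with $|f_i|\leqslant1$. Given such $f_i$, by \eqref{qtype} there are signs with $|\sum_i\eps_if_i|\leqslant C2^{m/2}$, and we may assume that at most half of them are negative. Since $\sum_if_i=\sum_i\eps_if_i+2\sum_{\eps_i=-1}f_i$, we obtain
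$$a_m^\rho\leqslant a_{m-1}^\rho+C2^{-m\rho/2}.$$
So $\sup_ma_m\leqslant C$, and the convex hull of $\{f\mid[f]\leqslant1\}$ is bounded. Its gauge is the required norm.
\end{proof}

Let $X_\tau$ be the completion of $V_1$ in this norm. There are countably many generators, so $X_\tau$ is separable. The generators have norm at most $C$, and evaluation at a node is a functional of norm at most $1$.

\section{Embeddings of the spaces $X_\tau$.}\label{emb}

\subsection{Random states.}

Let $\F_q$ be a finite subfield of $\F$, and fix $\tau\in2^\N$, $M\in\N$ and $\gamma_1,\dots,\gamma_M\in\F_q$. We form a random state $(P_0,\dots,P_M)$ as follows. For $i\geqslant1$, we use the given $\gamma_i$ and put $\rho_i=\tau(i)$. The coefficients $\gamma_0$, $\alpha=\rho_0$, and $r_i,\beta_i$ $(0\leqslant i\leqslant M)$ are independent and uniform in $\F_q$. For $e\in\F_q$, let $a_e=s_M(e)$.

Fix $e\in\F_q$, and put $u_i=P_i(e)$ and $z_i=\alpha u_i+\beta_{i-1}$. The variables
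\begin{equation}\label{vars}
u_0,\dots,u_M,\quad z_1,\dots,z_M,\quad\alpha,\quad\gamma_0,\quad\beta_M
\end{equation}
are obtained from the random coefficients by a bijection, so they are independent and uniform. Moreover, $a_e=((e,u_0),(u_1,z_1),\dots,(u_M,z_M))$. Hence $a_e$ is independent of $\alpha$, and $a_e|k$ is uniformly distributed on $q^{2k+1}$ nodes.

\begin{lemma}\label{bary}
Let $1\leqslant k\leqslant m<M$, and suppose that $\gamma_k=\dots=\gamma_m=\gamma$. Let $\tau'$ agree with $\tau$ at $1,\dots,m-1$. Let $v$ be the random generator of $X_{\tau'}$ given by the segment of states $(P_0,\dots,P_i)$, $k\leqslant i\leqslant m$. Put $\delta=1$ if $\tau'(m)=\tau(m)$, and $\delta=0$ otherwise. Then, for every $e\in\F_q$ and every value of $a_e$,
$$\big\|\chi(\gamma e)\,\E(v\mid a_e)-Q_{a_e|k}+\delta\,Q_{a_e|(m+1)}\big\|_{X_{\tau'}}\leqslant Cq^{\theta-1}.$$
\end{lemma}

\begin{proof}
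Write $v=v'+v''$, where $v'$ is the restriction of $v$ to the component $e$.

Fix all the variables in \eqref{vars} except $\gamma_0$. For $e'\neq e$, the value $P_0(e')$ equals $\gamma_0(e'^2-e^2)$ plus a constant, and $e'^2\neq e^2$ in characteristic $2$. So the $q$ possible functions $v''$ are disjointly supported. Their average lies in $\Sigma(2q)$ and is bounded by $1/q$. By \eqref{upper} and convexity, $\|\E(v''\mid a_e)\|\leqslant Cq^{\theta-1}$.

Next, write $a=a_e=(p_0,\dots,p_M)$. For $i<M$, the line $\ell_i$ is the line of slope $\alpha$ through $p_{i+1}$. The last state of the segment is terminal for $\tau'$ exactly when $\delta=0$. Therefore
$$\chi(\gamma e)\,v'=Q_{a|k}-\delta\,Q_{a|(m+1)}-h_\alpha,\qquad h_\alpha=\sum_{i=k}^{m-1+\delta}\ \sum_{p\in\ell_i\setminus\{p_{i+1}\}}Q_{(a|i)^\frown p}.$$
Two lines through $p_{i+1}$ with different slopes have no other common point. So, for fixed $a$, the indicator functions $h_\alpha$, $\alpha\in\F_q$, are disjointly supported. Their average lies in $\Sigma(2q)$ and is bounded by $1/q$. As $\alpha$ is uniform and independent of $a$, \eqref{upper} gives $\|\E(h_\alpha\mid a)\|\leqslant Cq^{\theta-1}$.
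\end{proof}

\subsection{Proofs of the negative results.}

Both proofs use the same setup. Fix $n\in\N$, and choose $g_1,\dots,g_n\in\F$ linearly independent over $\{0,1\}$. No nonempty product of the characters $e\mapsto\chi(g_je)$ is trivial. So for each $\omega\in\{-1,1\}^n$ there is $e_\omega\in\F$ with
$$\chi(g_je_\omega)=\omega_j,\qquad j=1,\dots,n.$$
We will take a large finite subfield $\F_q$ containing all $g_j$ and $e_\omega$, and levels $1=k_1<\dots<k_{n+1}=M$. We then use the random state with $\gamma_i=g_j$ for $k_j\leqslant i<k_{j+1}$, and $\gamma_M=0$. Let $I_j$ be the set of its initial parts of levels $k_j,\dots,k_{j+1}-1$.

Suppose that $J:X_\tau\to Y$ satisfies $\|f\|\leqslant\|Jf\|\leqslant\Lambda\|f\|$. By the Hahn--Banach theorem, for each $a\in K$ we may fix $a^*\in Y^*$ with $\|a^*\|\leqslant1$ and $a^*(Jf)=f(a)$ for all $f\in V_1$. We will find random vectors $y_1,\dots,y_n\in Y$, of norm at most $C\Lambda^2$, such that
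\begin{equation}\label{goal}
\chi(g_je)\,\E\,a_e^*(y_j)\geqslant1/2\qquad\text{for all }e\in\F_q\text{ and }j\leqslant n.
\end{equation}
Taking $e=e_\omega$ and summing over $j$, we get $\E\|\sum_j\omega_jy_j\|\geqslant n/2$ for every $\omega$. Hence, for some outcome of the random state,
$$2^{-n}\sum_\omega\Big\|\sum_j\omega_jy_j\Big\|\geqslant n/2.$$
As $n$ is arbitrary and $\Lambda$ does not depend on $n$, it follows that $Y$ has trivial type.

\begin{proof}\textbf{(of Theorem \ref{main})}
Let $X=X_\tau$, for any $\tau$. Let $Y$ have the bounded approximation property, let $J:X\to Y$ be as above, and assume that $\Lambda$ is also an approximation constant for $Y$. Choose $q$ with $C\Lambda^2q^{\theta-1}\leqslant1/4$, where $C$ is the constant of Lemma \ref{bary}.

Given $k_j$, choose a finite rank operator $T_j$ on $Y$ with $\|T_j\|\leqslant\Lambda$ and
\begin{equation}\label{keep}
\|T_jJQ_s-JQ_s\|\leqslant1/8
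\end{equation}
for each of the finitely many nodes $s$ of level $k_j$ with coordinates in $\F_q$. If $S$ is a set of $N$ nodes of the same level and $\phi\in X^*$, then \eqref{upper} gives
$$\frac1N\sum_{s\in S}|\phi(Q_s)|\leqslant\frac{\|\phi\|}N\max_{\pm}\Big\|\sum_{s\in S}\pm Q_s\Big\|\leqslant C\|\phi\|N^{\theta-1}.$$
Since $T_jJ$ has finite rank, we can therefore choose $k_{j+1}>k_j$ so large that
\begin{equation}\label{kill}
\E\|T_jJQ_{a_e|k_{j+1}}\|\leqslant1/8\qquad\text{for all }e\in\F_q.
\end{equation}
Here we use that the distribution of $a_e|k$ does not depend on $M$ or on the $\gamma_i$.

Put $y_j=T_jJv_{I_j}$. The functional $a_e^*$ depends only on $a_e$. So we may condition on $a_e$ and apply Lemma \ref{bary} with $\tau'=\tau$, which gives
$$\chi(g_je)\,\E\,a_e^*(y_j)\geqslant\E\,a_e^*(T_jJQ_{a_e|k_j})-\E\,a_e^*(T_jJQ_{a_e|k_{j+1}})-1/4.$$
As $a_e^*(JQ_{a_e|k_j})=1$, \eqref{keep} and \eqref{kill} show that the right side is at least $1/2$. This is \eqref{goal}.
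\end{proof}

\begin{proof}\textbf{(of Theorem \ref{univ})}
Let $Y$ be separable, and suppose that $X_\sigma$ embeds into $Y$ for uncountably many $\sigma$. There are $\Lambda\geqslant 1$, an uncountable set $A\subset2^\N$, and operators $J_\sigma:X_\sigma\to Y$ with $\|f\|\leqslant\|J_\sigma f\|\leqslant\Lambda\|f\|$, for $\sigma\in A$. The points $(\sigma,(J_\sigma Q_s)_{s\in K})$ form an uncountable subset of the separable metrizable space $2^\N\times Y^K$. So one of them, with index $\tau$, is not isolated. We use the setup above with this $\tau$ and $J=J_\tau$, and we choose $q$ as in the previous proof.

Given $k_j$, choose $\tau_j\in A\setminus\{\tau\}$ which agrees with $\tau$ at $1,\dots,k_j$ and satisfies $\|J_{\tau_j}Q_s-JQ_s\|\leqslant1/4$ for all nodes $s$ of level $k_j$ with coordinates in $\F_q$. Let $k_{j+1}-1$ be the first place where $\tau_j$ and $\tau$ differ.

Then $I_j$ is a segment of states for $\tau_j$, and its last state is terminal. Let $y_j$ be the image under $J_{\tau_j}$ of the corresponding generator of $X_{\tau_j}$. Lemma \ref{bary}, now with $\delta=0$, gives
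$$\chi(g_je)\,\E\,a_e^*(y_j)\geqslant\E\,a_e^*(J_{\tau_j}Q_{a_e|k_j})-1/4\geqslant1/2.$$
So \eqref{goal} holds, and $Y$ has trivial type.
\end{proof}

\section{Spaces with separable dual.}

We prove Theorem \ref{pos} in two steps. First we obtain commuting finite rank approximations of the identity, and then we turn them into a basis.

\begin{lemma}\label{comm}
Let $X$ have separable dual and type $p$, and let $1<r<p$. Then $X$ embeds into a space $Y$ of type $r$ with a bounded sequence of finite rank operators $(T_n)$ such that $T_nT_m=T_mT_n=T_n$ for $n<m$, $\bigcup_nT_nY$ is dense in $Y$, and $\bigcup_nT_n^*Y^*$ is dense in $Y^*$.
\end{lemma}

\begin{proof}
Here constants may depend on $X$, $p$ and $r$. By Theorem \ref{zippin}, after renorming we may assume that $X\subset Z$, where $Z$ has a monotone shrinking basis with projections $P_k$. We may also assume that the finitely supported vectors of $X$ are dense in $X$. Indeed, take a Markushevich basis $(x_i,x_i^*)$ of $X$ and finitely supported $x_i'\in Z$ with $\sum_i\|x_i^*\|\|x_i'-x_i\|<1/2$, and replace $X$ by its image under $x\mapsto x+\sum_ix_i^*(x)(x_i'-x_i)$.

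The functions $(x^{**},z^*)\mapsto\langle x^{**},P_k^*z^*|_X\rangle$ are continuous and uniformly bounded on the weak$^*$-compact set $B_{X^{**}}\times B_{X^\perp}$. They tend to $0$ pointwise, because the basis is shrinking. By Mazur's theorem, for all $\epsilon>0$ and $k_0$, some convex combination $T$ of the $P_k$, $k\geqslant k_0$, satisfies $\mathrm{dist}(Tx,X)\leqslant\epsilon$ for all $x\in B_X$.

Define $\vartheta\in(0,1)$ by $1/r=(1-\vartheta)/p+\vartheta$. We choose inductively numbers $0<\delta_n\leqslant2^{-n}$, operators $T_n$, increasing subspaces $Z_n=P_{k_n}Z$, and new norms on the $Z_n$. Given $\delta_n$, take $T_n$ as above, with $\epsilon=\delta_n^{1/\vartheta}$ and $k_0=k_{n-1}$. By compactness, we can choose $k_n>k_{n-1}$ so that $T_nZ\subset Z_n$ and, for each $x\in B_X$,
\begin{equation}\label{near}
\|T_nx-u\|\leqslant2\delta_n^{1/\vartheta}\quad\text{for some }u\in 2B_X\cap Z_n.
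\end{equation}
Fix a Euclidean norm $|\cdot|\geqslant\|\cdot\|$ on $Z_n$, and let $A_n$ be $Z_n$ with the norm
$$\inf\Big\{\Big(\sum_{j\geqslant0}\|x_j\|^2+|h_j|^2\Big)^{1/2}\ \Big|\ z=\sum_{j\geqslant0}2^{-j}T_n^j(x_j+h_j),\ x_j\in X,\ h_j\in Z_n\Big\}.$$
This is a quotient of a subspace of $\ell_2(X\oplus_2\ell_2)$, so the $A_n$ have type $p$ uniformly. Also, $\|z\|\leqslant2\|z\|_{A_n}$, and $T_n$ has norm at most $2$ on $A_n$.

Let $G_n=(A_n,Z_n)_{\vartheta,r}$ be the real interpolation space. We use the Lions--Peetre formula $(L_p(E_0),L_1(E_1))_{\vartheta,r}=L_r((E_0,E_1)_{\vartheta,r})$ (see \cite{LP}). Interpolating type $p$ with type $1$ shows that the $G_n$ have type $r$ uniformly. Moreover, $T_n$ has norm at most $2$ on $G_n$, and
$$C^{-1}\|z\|\leqslant\|z\|_{G_n}\leqslant C\|z\|_{A_n}^{1-\vartheta}\|z\|^\vartheta.$$
In \eqref{near} we have $\|T_nx-u\|_{A_n}\leqslant3$, and therefore $\|T_nx-u\|_{G_n}\leqslant C\delta_n$. Let $K_n$ be the norm of the identity $Z_n\to G_n$. To complete the induction, we require $\delta_l\leqslant2^{-l}\delta_n/K_n$ for all $l>n$.

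Let $R=(\sum_nG_n)_{\ell_2}$, and let $Y$ be the range of
$$U:X\oplus_2R\to Z,\qquad U(x,(g_n))=x+\sum_n\delta_ng_n,$$
with the quotient norm. Then $Y$ has type $r$. As $U$ is bounded, the inclusion of $X$ into $Y$ is an isomorphic embedding. We have
$$T_mU(x,(g_n))=T_mx+\sum_{n<m}\delta_ng_n+\delta_mT_mg_m+\sum_{n>m}\delta_nT_mg_n.$$
If $\|(x,(g_n))\|\leqslant1$, each of the four terms has norm at most $C$ in $Y$. For the first this follows from \eqref{near}, and for the last from the choice of the $\delta_n$. So $(T_m)$ is bounded on $Y$. The commutation relations hold because the $T_m$ are diagonal and $T_m$ is the identity on $Z_n$ for $n<m$. The finitely supported vectors are dense in $Y$, and each is fixed by $T_m$ for large $m$.

Finally, suppose that $y^{**}\in Y^{**}$ annihilates the restrictions of $Z^*$. As $R$ is reflexive, $y^{**}$ lifts to $(x^{**},g)\in X^{**}\oplus R$, and $x^{**}=-U(0,g)$ in $Z^{**}$. Hence $x^{**}\in X$ and $y^{**}=0$. So the restrictions of $Z^*$ are dense in $Y^*$. As the basis of $Z$ is shrinking, the finitely supported functionals are dense in $Y^*$, and each is fixed by $T_m^*$ for large $m$.
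\end{proof}

\begin{lemma}\label{fd}
There is an absolute constant $C$ such that every finite dimensional space $E$ is $C$-isomorphic to a $C$-complemented subspace of a finite dimensional subspace of $\ell_2(E)$ with basis constant at most $C$.
\end{lemma}

\begin{proof}
Using an Auerbach basis, write $\mathrm{Id}_E=A_1+\dots+A_D$, where $D$ is a power of $2$ and each $A_i$ has rank and norm at most $1$. Let $N$ be a large power of $2$, and $M=DN$. Let $B_1,\dots,B_M$ be the list $A_1/N,\dots,A_D/N$ repeated $N$ times. Let $\widehat E$ be the space of sequences $(x_j)_{j\leqslant M}$ with $x_j\in B_jE$, normed by
$$\|(x_j)\|^2=\sum_\Delta\Big(\frac M{|\Delta|}\Big)^{1/2}\Big\|\sum_{j\in\Delta}x_j\Big\|^2,$$
where $\Delta$ runs over the dyadic subintervals of $\{1,\dots,M\}$. This is a subspace of $\ell_2(E)$.

The map $(x_j)\mapsto\sum_jx_j$ has norm at most $1$, and $x\mapsto(B_jx)$ is a right inverse of it. For $\|x\|=1$, the intervals with $|\Delta|\geqslant D$ contribute at most $\sum_{l\geqslant0}2^{-l/2}\leqslant4$ to $\|(B_jx)\|^2$. The others contribute at most $2M^{3/2}(D/N)^2$, which is at most $1$ for large $N$.

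It remains to bound the truncation to the first $k$ coordinates. Each term of the norm is kept or deleted, except for those $\Delta$ which contain both $k$ and $k+1$. There is at most one such $\Delta$ of each length. The set $\{1,\dots,k\}$ is a union of dyadic intervals $\Delta'$ of distinct lengths, and $\Delta\cap\{1,\dots,k\}$ is the union of those which are shorter than $\Delta$. The square roots of the weights of $\Delta$ and $\Delta'$ have ratio $(|\Delta'|/|\Delta|)^{1/4}$. By Young's inequality, the truncations are uniformly bounded, so the nonzero coordinates give the required basis.
\end{proof}

\begin{proof}\textbf{(of Theorem \ref{pos})}
Take $Y$ and $(T_n)$ from Lemma \ref{comm}. Let $F_n=(T_n-T_n^2)Y$ and $V=Y\oplus_2(\sum_nF_n)_{\ell_2}$. Define operators on $V$ by
$$S_n(y,(f_m))=\big(T_ny+f_n,\ (f_1,\dots,f_{n-1},\ (T_n-T_n^2)y+f_n-T_nf_n,\ 0,0,\dots)\big).$$
They have finite rank and are uniformly bounded, and direct computation gives $S_n^2=S_n$. For $n<m$, the operator $T_n$ vanishes on $F_m$ and $T_m$ is the identity on $T_nY\supset F_n$. Hence $S_nS_m=S_mS_n=S_n$.

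If $y\in\bigcup_mT_mY$ and $(f_m)$ is finitely supported, then $(y,(f_m))$ is fixed by $S_n$ for large $n$. The same holds for $S_n^*$ and functionals $(y^*,(f_m^*))$ with $y^*\in\bigcup_mT_m^*Y^*$ and $(f^*_m)$ finitely supported. So the $S_n$ are the projections of a shrinking finite dimensional decomposition $(E_n)$ of $V$.

By Lemma \ref{fd}, there are finite dimensional subspaces $E_n'\subset\ell_2(V)$ such that the spaces $E_n\oplus_2E_n'$ have bases with uniformly bounded constants. These spaces form a shrinking decomposition of $V\oplus_2(\sum_nE_n')_{\ell_2}$, so their bases concatenate to a shrinking basis. This space contains $X$, and it has type $r$ because it embeds into $\ell_2(Y)$.
\end{proof}

\end{document}
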